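\documentclass[12pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newenvironment{stm}[1]{\par\medskip\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{pf}[1]{\par\textsc{Proof of #1.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{EDGEWORTH EXPANSIONS OF ALL ORDERS FOR HIGH FREQUENCY MARKOV CHAINS
UNDER SHARP CONDITIONS.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent A Markov chain with $n$ steps on $[0,T]$ is compared with its
uniformly elliptic diffusion limit. We expand its transition density to
arbitrary order, uniformly in $0<T\le 1$. Suppose that the innovations have
$S$ moments and that the model has H\"older smoothness $\alpha$. Then the
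remainder, multiplied by a polynomial weight of degree $S$, is
$o(n^{-\rho/2})$ whenever $\rho\le S-2$ and $\rho<\alpha$. Neither these two
inequalities nor the degree of the weight can be improved. For
$\rho=\alpha\le S-2$ the exact worst case order is $n^{-\alpha/2}\log n$. No
smoothness in the innovation variable is needed. The proof rests on smoothing
bounds for the chain, obtained by freezing the coefficients in each dyadic
frequency band.

\vskip .2in
\noindent\textsl{2020 MSC:} primary 60F05, secondary 60J05, 60J60, 65C30

\noindent\textsl{Short title:} Sharp Edgeworth expansions of all orders.

\section{Introduction.}

The subject of this paper is the transition density $p_h$ of a Markov chain
with step $h=T/n$ that approximates a diffusion in $\R^d$ with transition
density $p$. Konakov and Mammen (2000) proved that $p_h-p$ is of order
$n^{-1/2}$. Expansions with two correction terms were given by Konakov and
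Mammen (2005) for homogeneous chains, and by Konakov and Mammen (2006, 2009)
for nonhomogeneous chains and short horizons. We write KM for the last two
papers, which are our starting point. Their theorem states a remainder
$O(h^{1+\delta})$ with an unspecified $\delta>0$. It requires
$T\ge cn^{-\varkappa}$ with $\varkappa<1/5$, four derivatives of the
innovation density in the innovation variable, and $(S'+2)d+4$ moments for a
weight of degree $S'$. Remark 4 of the 2009 paper conjectures that, under
suitable regularity, the exact order of the remainder is $n^{-3/2}$.

We prove an expansion of every order, for all $T\le1$, with no derivatives in
the innovation variable and with $S$ moments for a weight of degree $S$. The
conjectured order follows. We also find the exact threshold for smoothness in
the state variable. It turns out that the two derivatives assumed in KM fall
just short of what a remainder $O(h^{1+\delta})$ needs. We give a
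counterexample and a repaired statement.

For sums of independent variables the model result is Petrov's expansion, see
Theorem 19.2 in Bhattacharya and Rao (1976). Bobkov, Chistyakov and G\"otze
(2011) extended it to fractional moments. For Euler schemes with Gaussian
innovations and smooth coefficients, density expansions and small time bounds
are due to Bally and Talay (1996), Konakov and Mammen (2002), Guyon (2006)
and Gobet and Labart (2008). For H\"older exponents $\alpha\le1$, Konakov and
Menozzi (2017) obtained the rate $h^{\alpha/2-o(1)}$ for the Euler density,
with a Gaussian weight. Local limit theorems for chains with H\"older
coefficients were proved by Bitter and Konakov (2025) and by Konakov, Kucher
and Mammen (2026). The latter paper has a bound of order
$n^{-\alpha/2}\log n$ for $\alpha\le 1$ and smooth innovation densities.
Bally and Rey (2016) give total variation rates for smooth schemes with
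non-Gaussian noise. We know of no earlier expansion beyond the second order
for general state dependent innovations.

Several of our tools are borrowed. Freezing the chain at the terminal point
comes from the parametrix method of Konakov and Mammen (2000). Summing local
errors along the chain is the method of Talay and Tubaro (1990). The dyadic
product and commutator bounds are variants of standard ones, see Bahouri,
Chemin and Danchin (2011). Hao, Wu and Zhang (2020) use such bounds for
Schauder estimates of nonlocal equations. Smoothing bounds for parabolic
difference schemes go back at least to Widlund (1966), and the binomial
splitting of convolutions in Lemma 5 is a classical device in local limit
theorems. The main new step is Lemma 6, a smoothing bound for the chain that
loses neither moments nor derivatives.

Section 2 contains the conditions and the results. Section 3 introduces the
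norms. Sections 4 and 5 treat the chain, and Section 6 treats the diffusion
and the correction terms. The expansion is proved in Section 7 and its
optimality in Section 8.

\section{Results.}

Let $0<T\le1$ and $h=T/n$. We study the chain
\[
X_{k+1,h}=X_{k,h}+m(kh,X_{k,h})h+\sqrt h\,\xi_{k+1,h},\qquad X_{0,h}=x\in\R^d,
\]
where, given the past, $\xi_{k+1,h}$ has density $q(kh,X_{k,h},\cdot)$. The
density of $X_{n,h}$ is $p_h(0,T,x,\cdot)$. Let $\mu_\nu(t,x)$ and
$\sigma(t,x)$ be the moments and the covariance matrix of $q(t,x,\cdot)$. Put
$\br w=1+|w|$.

For $\alpha>0$ let $l=\lceil\alpha\rceil-1$. The $C^\alpha$ norm is the sum
of the supremum norms of the derivatives of order at most $l$ and the
H\"older seminorms of exponent $\alpha-l$ of the derivatives of order $l$.
Thus $C^1$ means bounded and Lipschitz. A function $a$ on $[0,1]\times\R^d$
belongs to $\mathcal C^\alpha$ if
\[
\sup_x\|a(\cdot,x)\|_{C^{\alpha/2}}
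+\max_{0\le 2l<\alpha}\sup_t\|\partial_t^la(t,\cdot)\|_{C^{\alpha-2l}}<\infty .
\]
Fix real numbers $\alpha>0$ and $S\ge2$. Our conditions are as follows.
\begin{description}
\item[(A1)] $\int w\,q(t,x,w)\,dw=0$ for all $t,x$.
\item[(A2)] The eigenvalues of $\sigma(t,x)$ are bounded away from $0$.
\item[(A3)] $\|q(t,\cdot,w)\|_{C^\alpha}\le\psi(w)$ for all $t,w$, where
$\psi$ is bounded and $\int\br w^S\psi(w)\,dw<\infty$.
\item[(B1)] The drift $m$ and the moments $\mu_\nu$ with $|\nu|\le S$,
$|\nu|<\alpha+2$ belong to $\mathcal C^\alpha$.
\item[(B2)] Either $m$ is Lipschitz in $x$, uniformly in $t$, or the bound in
(A3) also holds for the densities $q(t,x,w-sm(t,x))$, $0\le s\le1$.
\end{description}
For homogeneous chains (B1) adds only $m\in C^\alpha$. Condition (B2) is no
restriction if $\alpha\ge1$ or if the innovations are Gaussian.

Define the differential operators
\[
M_i(t)=\sum_{|\nu|+2|\nu'|=i}\frac{\mu_\nu(t,x)\,m(t,x)^{\nu'}}{\nu!\,\nu'!}\,
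D_x^{\nu+\nu'} .
\]
Then $M_0=I$, $M_1=0$, and $M_2=L=\frac12\sum\sigma_{ij}D_iD_j+\sum m_iD_i$
generates the limiting diffusion. Let $p$ be its transition density and put
$\pi_0=p$. As functions of $(t,y)$, the correction terms $\pi_j(0,t,x,y)$,
$j\ge1$, are the Duhamel solutions with zero initial value of
\begin{equation}\label{rec}
\partial_t\pi_j=L^*\pi_j+f_j,\qquad
f_j=\sum_{i=1}^jM_{i+2}^*\pi_{j-i}
-\sum_{1\le l\le j/2}\frac{\partial_t^{l+1}\pi_{j-2l}}{(l+1)!}.
\end{equation}
The adjoints act on $y$, in the sense of distributions. In terms of the
formal series $\pi=\sum z^j\pi_j$, these equations and
$\partial_tp=L^*p$ read
\begin{equation}\label{formal}
e^{z^2\partial_t}\pi=\sum_{i\ge0}z^iM_i^*\pi .
\end{equation}
The $\pi_j$ do not depend on $n$. Section 6 shows that for $j<\alpha$,
$j\le S-2$ they are well defined and continuous in $y$. Put
$R_r=p_h-\sum_{j=0}^rh^{j/2}\pi_j$, evaluated at $(0,T,x,y)$, and
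\[
\cE_{r,n}=\sup_{0<T\le1}\ \sup_x\left\{
T^{d/2}\sup_y\Big\langle\frac{y-x}{\sqrt T}\Big\rangle^S|R_r|
+\int\Big\langle\frac{y-x}{\sqrt T}\Big\rangle^S|R_r|\,dy\right\}.
\]
We bound this error by the truncated Lyapunov ratio
\[
\ell_n(\rho)=n^{-\rho/2}\int_{\br w\le\sqrt n}\br w^{2+\rho}\psi(w)\,dw
+n^{-(S-2)/2}\int_{\br w>\sqrt n}\br w^{S}\psi(w)\,dw .
\]

\begin{stm}{Theorem 1}
Suppose that (A1)--(A3), (B1) and (B2) hold. Let $0<\rho\le\alpha$ be such
that $r=\lceil\rho\rceil-1\le S-2$. Then for $n\ge n_0$
\[
\cE_{r,n}\le C\ell_n(\rho)\quad\text{if }\rho<\alpha,\qquad\quad
\cE_{r,n}\le C\ell_n(\rho)\log n\quad\text{if }\rho=\alpha .
\]
Here $C$ and $n_0$ depend only on $d,\alpha,S,\rho,\psi$ and the bounds in
the conditions.
\end{stm}

\begin{stm}{Corollary}
Under the same conditions let $0\le\rho\le S-2$.

(a) If $0<\rho<\alpha$, then $\cE_{\lceil\rho\rceil-1,n}=O(n^{-\rho/2})$.

(b) If $\rho<\alpha$, then $\cE_{\lfloor\rho\rfloor,n}=o(n^{-\rho/2})$.

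(c) If $\rho=\alpha$, then $\cE_{\lceil\alpha\rceil-1,n}=O(n^{-\alpha/2}\log n)$.
\end{stm}

Parts (a) and (c) hold because $\ell_n(\rho)\le n^{-\rho/2}\int\br w^S\psi$.
For (b), apply the theorem to some $\rho'$ with
$\rho<\rho'<\min(\alpha,\lfloor\rho\rfloor+1)$. The integrand in
$n^{\rho/2}\ell_n(\rho')$ is at most $\br w^S\psi(w)$ and tends to $0$
pointwise.

The second theorem shows that these results cannot be improved.

\begin{stm}{Theorem 2}
Let $d=1$, $m=0$, $T=1$ and $x=0$.

(a) For every $S\ge2$ there is a density $q=q(w)$, satisfying the conditions
for all $\alpha$, such that for all $r\le S-2$ and $\delta>0$
\[
\limsup_{n\to\infty}n^{(S-2)/2+\delta}\sup_y|R_r|=\infty,\qquad
\sup_y\br y^{S+\delta}|R_r|=\infty\quad(n\ge2).
\]

(b) For every $\alpha>0$ there is a density $q=q(x,w)$ that satisfies the
conditions for all $S$ and has constant moments, so that all $\pi_j$ exist,
and for which $\liminf n^{\alpha/2}\sup_y|R_r|>0$ for every $r$.

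(c) For every $\alpha>0$ there are models with Gaussian innovations, one for
each large even $n$, that satisfy the conditions for all $S$ with $\psi$ and
bounds independent of $n$, and for which
$\sup_y|R_{\lceil\alpha\rceil-1}|\ge cn^{-\alpha/2}\log n$.

(d) There is a density $q=q(x,w)$ with constant moments that satisfies all
hypotheses of Theorem 1 in KM and for which
$\liminf\,(n\log n)\sup_y|R_2|>0$.
\end{stm}

\bigskip\textbf{Discussion and remarks}

\textbf{1.} Let $\alpha>3$ and $S\ge5$. In any dimension
$\cE_{2,n}=O(n^{-3/2})$ and $\cE_{3,n}=o(n^{-3/2})$. The term $\pi_3$ is
nonzero already for i.i.d.\ innovations with nonzero third moment. So
$n^{-3/2}$ is the exact order of the second order remainder, as conjectured
in KM. It is $O(h^{1+\delta})$ whenever $T\ge cn^{-\varkappa}$ with
$\varkappa<1/2$.

\textbf{2.} The hypotheses of KM imply ours with $\alpha=2$. By Theorem 2(d)
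they do not imply a remainder $O(h^{1+\delta})$, even for $T=1$. It is enough
to add to them that $\|q(t,\cdot,w)\|_{C^{2+\eta}}\le\psi(w)$ for some
$\eta\in(0,1]$. Then $\cE_{2,n}=O(n^{-1-\eta/10})$. We check this at the end
of Section 7.

\textbf{3.} Let $f\otimes g\,(s,t,x,y)=\int_s^t\!\int f(s,u,x,z)g(u,t,z,y)\,dz\,du$
and $\mathcal F_i=\sum_{|\nu|=i+2}\chi_\nu(s,x)D_x^\nu/\nu!$, where the
$\chi_\nu$ are the cumulants of $q$. Let $L'=\partial_sL$, and let
$L_\star^2$ be the square of $L$ with the coefficients treated as constants.
Then $M_3=\mathcal F_1$ and $M_4=\mathcal F_2+\frac12L_\star^2$, and
(\ref{rec}) gives
\[
\pi_1=p\otimes\mathcal F_1p,\qquad
\pi_2=p\otimes\mathcal F_2p+\pi_1\otimes\mathcal F_1p
+\tfrac12\,p\otimes(L_\star^2-L^2-L')p .
\]
This differs from the formula printed in KM in two places. There the
cumulants in $\mathcal F_2$ are evaluated at $y$, and the frozen version of
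$L'$ is subtracted from $L'$. Gaussian innovations with variance $\sigma(t)$
show that all of $L'$ is needed, since
$h\sum_{k<n}\sigma(kh)-\int_0^1\sigma=-\frac h2\int_0^1\sigma'+o(h)$.

\textbf{4.} For $S=2$ and $\rho=0$, part (b) of the Corollary is a local
limit theorem under second moments. For i.i.d.\ innovations with a bounded
density and $\rho=S-2$ it is Petrov's expansion, with the full weight also
for fractional $S$. Theorem 1.1 of Bobkov, Chistyakov and G\"otze (2011) has
either the weight of degree $\lfloor S\rfloor$ or extra error terms, but it
needs only a bounded convolution power.

\textbf{5.} The models in Theorem 2(c) depend on time. We do not decide
whether the logarithm is needed for homogeneous chains. Also, optimality
refers to bounds that are uniform in $T$. For $T\to0$ the part of the error
caused by limited smoothness may be smaller.

\section{Rescaling and dyadic norms.}

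The chain $(X_{k,h}-x)/\sqrt T$ has step $1/n$, innovation density
$q(Tt,x+\sqrt Tz,w)$ and drift $\sqrt T\,m(Tt,x+\sqrt Tz)$. Because $T\le1$,
it satisfies our conditions with the same bounds. By (\ref{rec}) its
correction terms are $T^{(d+j)/2}\pi_j(0,Tt,x,x+\sqrt Tz)$. Hence it suffices
to prove Theorem 1 for $T=1$ and $x=0$. From now on
\[
h=1/n,\quad \e=\sqrt h,\quad t_k=kh,\quad 2^J\le\e^{-1}<2^{J+1},\quad
\gamma_0=\min(1,\alpha),
\]
with $J$ an integer and $n$ large. Constants $C,c$ and terms $o(1)$ are
uniform in $k$ and in the model. We write $v_j(t)=\pi_j(0,t,0,\cdot)$, and
the letter $p\in[1,\infty]$ now denotes an exponent.

Put $\|u\|_p=\|\br\cdot^Su\|_{L^p}$. The symbol $L^p$ always refers to the
unweighted space. The shift $\tau_bu=u(\cdot-b)$ satisfies
$\|\tau_bu\|_p\le\br b^S\|u\|_p$. We call the support of $\widehat u$ the
spectrum of $u$. If it lies in $\{|\xi|\le\lambda\}$ with $\lambda\ge1$,
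Young's inequality gives Bernstein's inequalities
\[
\|D^\nu u\|_p\le(C\lambda)^{|\nu|}\|u\|_p,\qquad
\|u\|_{p'}\le C\lambda^{d/p-d/p'}\|u\|_p\quad(p\le p').
\]
Fix a smooth even $\Omega$ with values in $[0,1]$, equal to $1$ for
$|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\Pi_j$ be the Fourier multiplier
$\Omega(2^{-j}\xi)$. Put $\Delta_0=\Pi_0$, $\Delta_j=\Pi_j-\Pi_{j-1}$ for
$j\ge1$, and $\bD=I-\Pi_{J-1}$. We use the norms
\begin{gather*}
\|u\|_{\beta,p}=\sup_{j\ge0}2^{j\beta}\|\Delta_ju\|_p,\qquad
|u|_{\beta,p}=\max\Big\{\max_{j<J}2^{j\beta}\|\Delta_ju\|_p,\
2^{J\beta}\|\bD u\|_p\Big\},\\
\|a\|_{(s)}=\|a\|_{L^\infty}+\sup_{j\ge0}2^{js}\|a-\Pi_ja\|_{L^\infty}
\quad(s\ge0).
\end{gather*}
The first serves for the diffusion and the third for coefficients. The
second, which serves for the chain, merges all frequencies above $1/\e$ into
one block. Each norm is logarithmically convex in its index $\beta$ or $s$.
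We have $|\Pi_Ju|_{\beta,p}\le C\|u\|_{\beta,p}$ and
$\|a\|_{(s)}\le C\|a\|_{C^s}$. For a family of kernels $G=(G^y)_{y\in\R^d}$
put
\[
\cN_\lambda(G)=\int\br{\lambda z}^S\sup_y|G^y(z)|\,dz .
\]
This quantity is submultiplicative under convolution. For $\lambda\ge1$ the
function $y\mapsto(G^y*u)(y)$ has norm $\|\cdot\|_p$ at most
$\cN_\lambda(G)\|u\|_p$.

\begin{stm}{Lemma 1}
(a) If $s\ge0$ and $s+\beta>0$, then
$\|au\|_{\min(s,\beta),p}\le C\|a\|_{(s)}\|u\|_{\beta,p}$, where
$au=\sum_ia\Delta_iu$. The same holds for the norms $|\cdot|_{\beta,p}$.

(b) Let $0<\gamma<\gamma_0$, $-\alpha<\beta\le\alpha-\gamma$ and $j<J$.
Suppose that the spectra of the $G^y$ lie in the support of the multiplier
$\Delta_j$. Then $F(y)=\int G^y(y-z)(a(z)-a(y))u(z)\,dz$ satisfies
\[
\|F\|_p\le C2^{-j(\beta+\gamma)}\cN_{2^j}(G)\,\|a\|_{C^\alpha}|u|_{\beta,p}.
\]
\end{stm}

\begin{pf}{Lemma 1}
For $s=0$, (a) follows from $\|u\|_p\le C\|u\|_{\beta,p}$. Otherwise we may
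assume $\beta\le s$. Put $\gamma=0$ in (a) and $s=\alpha$ in (b). Split $u$
into its blocks $u_i$, counting $\bD u$ as block $J$ for the truncated norms.
We have to bound the contribution of $u_i$ to $\Delta_j(au)$ or to $F$.

If $|i-j|\ge3$, the two frequency bands are at distance at least
$2^{\max(i,j)-2}$. So the term with $a(y)$ vanishes, and $a(z)$ may be
replaced by $(a-\Pi_{\max(i,j)-4}a)(z)$. Up to the product of norms in the
statement, these blocks contribute at most
\[
C\sum_{i\ge0}2^{-s\max(i,j)-i\beta}\le C2^{-j(\beta+\gamma)},
\]
because $0\le\gamma<s$ and $-s<\beta\le s-\gamma$. For $|i-j|\le2$ we use the
boundedness of $a$ in (a). In (b) we use
$\min(1,|v|^\gamma)\br v^S\le C2^{-j\gamma}\br{2^jv}^S$ with $v=y-z$.
\end{pf}

\section{Bounds on the one step operators.}

Let $P_k$ map the law of $X_{k,h}$ to that of $X_{k+1,h}$, and let
$P_{k,l}=P_{k-1}\cdots P_l$. We drop the time $t_k$ from the notation and
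write $q_w=q(t_k,\cdot,w)$ and $\theta(z)=z+hm(t_k,z)$. If $\theta_*$ denotes
the image of a measure under $\theta$, then
$P_ku=\int\tau_{\e w}\theta_*(q_wu)\,dw$. The kernel of $\Pi_j$ is entire.
Its Taylor series gives
\begin{equation}\label{ser0}
\Pi_j\theta_*f=\sum_\nu\frac{(-h)^{|\nu|}}{\nu!}D^\nu\Pi_j(m^\nu f),
\end{equation}
with convergence by Bernstein's inequality. Therefore
\begin{equation}\label{ser}
\Delta_jP_ku=\sum_\nu\frac{(-h)^{|\nu|}}{\nu!}\int\tau_{\e w}g_{\nu,w}\,dw,
\qquad g_{\nu,w}=D^\nu\Delta_j(m^\nu q_wu).
\end{equation}
For $j<J$ and $-\alpha<\beta\le\alpha$, Lemma 1(a) shows that
\begin{equation}\label{gb}
\|g_{\nu,w}\|_p\le C(C2^j)^{|\nu|}2^{-j\beta}\psi(w)\,|u|_{\beta,p}.
\end{equation}

For high frequencies we use the factorization
\[
P_k=Q\Theta,\qquad Qf=\int\tau_{\e w}\big(a(\cdot,w)f\big)\,dw .
\]
If $m$ is Lipschitz, then $\theta$ is bi-Lipschitz for large $n$, and we take
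$\Theta=\theta_*$ and $a(z,w)=q_w(\theta^{-1}z)$. In the other case of (B2)
we take $\Theta=I$ and $a(z,w)=q(t_k,z,w-\e m(t_k,z))$. In both cases
$a(z,\cdot)$ is a probability density, and
\begin{equation}\label{ah}
a(z,w)\le\psi(w),\qquad
|a(z,w)-a(z',w)|\le C\psi(w)\min(1,|z-z'|^{\gamma_0}).
\end{equation}
We also note that, for $\|b\|_{L^\infty}\le1$ and $\mathrm{Lip}(b)\le1/2$,
\begin{equation}\label{push}
\|(\mathrm{id}+b)_*g-g\|_p\le
C\|b\|_{L^\infty}\|\nabla g\|_p+C\,\mathrm{Lip}(b)\|g\|_p .
\end{equation}
Indeed, after composition with $\mathrm{id}+b$ the difference becomes
$g/\det(I+\nabla b)-g-\int_0^1b\cdot\nabla g(\cdot+sb)\,ds$.

\begin{stm}{Lemma 2}
(a) The norm of $P_k$ is at most $1+o(1)$, both for $\|\cdot\|_p$ and on
$L^p$. For $p\le p'$ its norm from $L^p$ to $L^{p'}$ is at most
$C\e^{d/p'-d/p}$, and $\|P_{k+2,k}u\|_{p'}\le C\e^{d/p'-d/p}\|u\|_p$.

(b) For $-\alpha<\beta\le\alpha$ we have $|P_ku|_{\beta,p}\le C|u|_{\beta,p}$.
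\end{stm}

\begin{pf}{Lemma 2}
(a) The kernel $K(z,y)$ of $P_k$ is at most $C\e^{-d}$. A change of
variables, (\ref{ah}) and dominated convergence give
\[
\int\br{y-z}^SK(z,y)\,dz\le(1+Ch)\int\br{\e w}^Sa(y-\e w,w)\,dw\le1+o(1).
\]
The integral over $y$ is also at most $1+o(1)$. Schur's test gives the first
claim. Since $\br{y-z}^S\le C\br{y-v}^S+C\br{v-z}^S$, the same bounds show
that the two step kernel is at most $C\e^{-d}\br{y-z}^{-S}$. The other claims
follow by Riesz--Thorin interpolation.

(b) If $\Theta=I$, this follows from Lemma 1(a) and (B2). Otherwise it
suffices to bound $|\theta_*f|_{\beta,p}$ when $|f|_{\beta,p}=1$. The blocks
$j<J$ are handled by (\ref{ser0}) and Lemma 1(a). Also
$\|\theta_*\bD f\|_p\le C\e^\beta$. It remains to prove
$\|\bD\theta_*f_0\|_p\le C\e^\beta$ for $f_0=\Pi_{J-1}f$.

Let $\bar m=\Pi_Jm$, $\bar\theta=\mathrm{id}+h\bar m$ and
$g=\bar\theta_*f_0$. The spectrum of $\bar m^\nu f_0$ lies in a ball of
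radius $2(|\nu|+1)/\e$, and $(Ch(|\nu|+1)/\e)^{|\nu|}/\nu!\le(C'\e)^{|\nu|}$.
Hence the series $\sum(-h)^{|\nu|}D^\nu(\bar m^\nu f_0)/\nu!$ converges
geometrically. By (\ref{ser0}) its sum is $g$. It follows that
\[
|g|_{\beta,p}\le C,\qquad \|g\|_p+\e\|\nabla g\|_p\le C\|f_0\|_p
\le CJ\max(1,\e^\beta).
\]
Now $\theta=(\mathrm{id}+b)\circ\bar\theta$ with
$b=h(m-\bar m)\circ\bar\theta^{-1}$. With $\alpha'=\max(1,\alpha)$ we have
$\|b\|_{L^\infty}\le C\e^{\alpha'+2}$ and
$\mathrm{Lip}(b)\le C\e^{\alpha'+1}$. By (\ref{push}),
$\|\theta_*f_0-g\|_p\le C\e^{\alpha'+1}\|f_0\|_p\le C\e^\beta$.
\end{pf}

\begin{stm}{Lemma 3}
Every probability density $a\le\psi$ satisfies
$|\widehat a(\xi)|\le1-c\min(1,|\xi|^2)$.
\end{stm}

\begin{pf}{Lemma 3}
For a suitable phase $\vartheta$ we have
$1-|\widehat a(\xi)|=\int(1-\cos(\xi\cdot w-\vartheta))a(w)\,dw$. Fix $R$
with $\int_{|w|>R}\psi\le1/4$. The points $|w|\le R$ at which
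$\xi\cdot w-\vartheta$ is within $\eta\min(1,|\xi|)$ of $2\pi\mathbb Z$ form
a set of volume at most $C_R\eta$. For small $\eta$ this set has mass at most
$1/4$. So $1-\cos(\xi\cdot w-\vartheta)\ge c\min(1,|\xi|^2)$ on a set of mass
at least $1/2$.
\end{pf}

The next lemma takes the place of smoothness of $q$ in $w$.

\begin{stm}{Lemma 4}
For every $\eta>0$ there is an integer $N$ such that, for large $n$,
\[
\|P_{k+N,k}\bD u\|_p\le\eta\|\bD u\|_p .
\]
\end{stm}

\begin{pf}{Lemma 4}
Put $H=I-\Pi_{J-2}$ and $H'=I-\Pi_{J-3}$, so that $H\bD=\bD$ and $H'H=H$. We
bound the norm of $W=P_{k+N,k}H$. Terms $o(1)$ refer to fixed $N$.

\textit{Commutators.} Let $\Pi$ be $\Pi_{J-2}$ or $\Pi_{J-3}$. On $L^p$ we
have $[Q,\Pi]=O(\e^{\gamma_0})$ by (\ref{ah}), $(\Theta-I)\Pi=O(\e)$ by
(\ref{push}), and $\Pi(\Theta-I)=O(\e)$ by (\ref{ser0}). Thus $[P_k,H]$ and
$[P_k,H']$ are $o(1)$ on $L^p$.

\textit{Contraction on $L^2$.} The operator $A=H'Q$ has a kernel $K(z,y-z)$
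with
\[
|K(z,v)|\le\Psi_\e(v),\qquad |K(z,v)-K(x,v)|\le|z-x|^{\gamma_0}\Psi_\e(v),
\]
where $\Psi_\e=\e^{-d}\Psi(\cdot/\e)$ for a fixed $\Psi\in L^1$. Let $A^x$ be
convolution with $K(x,\cdot)$. Its norm on $L^2$ is at most $1-c$, by Lemma
3. Take $g\in C_c^\infty$ with $\int g^2=1$ and put
$g_x(z)=\e^{-d/4}g((z-x)/\sqrt\e)$. Then $g_x(y)Af(y)-A^x(g_xf)(y)$ equals
\[
\int\Big\{(g_x(y)-g_x(z))K(z,y-z)+g_x(z)\big(K(z,y-z)-K(x,y-z)\big)\Big\}
f(z)\,dz .
\]
By Minkowski's inequality its norm in $L^2(dx)$ is at most
\[
C\int\Big\{\min\big(1,|y-z|/\sqrt\e\big)+\e^{\gamma_0/2}\Big\}
\Psi_\e(y-z)|f(z)|\,dz .
\]
So its norm in $L^2(dx\,dy)$ is $o(1)\|f\|_{L^2}$. Since
$\int g_x(y)^2dx=1$, the norm of $A$ is at most $1-c+o(1)$. The same is then
true of $H'P_k=A\Theta$. Inserting a factor $H'$ after each step and using
the commutator bounds, we find that $P_{k+N-1,k+1}H$ has norm at most
$(1-c)^{N-2}+o(1)$ on $L^2$.

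\textit{The kernel of $W$.} The commutator $[P_k,H]$ is $o(1)$ on $L^1$ and
$O(\e^{-d})$ from $L^1$ to $L^\infty$. So it is $o(\e^{-d/2})$ from $L^1$ to
$L^2$. The identity
\[
W=P_{k+N-1}(P_{k+N-1,k+1}H)P_k+P_{k+N,k+1}[P_k,H]
\]
and Lemma 2(a) now bound the kernel of $W$ by $(C(1-c)^N+o(1))\e^{-d}$. By
Schur's test, the part of the kernel with $|y-z|\le(N+1)^2\e$ has norm at
most $CN^{2d}(1-c)^N+o(1)$ for $\|\cdot\|_p$.

The remaining part is dominated by the corresponding part of
$P_{k+N,k}(I+|\Pi_{J-2}|)$, where $|\Pi_{J-2}|$ is convolution with the
modulus of the kernel. There, either one of the $N$ steps has $|w|>N$, or
$|\Pi_{J-2}|$ moves the point by more than $N\e$. A factor restricted in this
way has norm at most $CN^{-2}+o(1)$, as $S\ge2$. The product of the other
factors has norm at most $C+o(1)$, by Lemma 2(a). Altogether the norm of $W$
is at most $CN^{2d}(1-c)^N+C/N+o(1)$. Choose first $N$ and then $n$ large.
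\end{pf}

\section{Smoothing bounds for Markov chains.}

Let $\widetilde P^y_k=\int q(t_k,y,w)\tau_{\e w}\,dw$ be the step of the
driftless chain frozen at $y$, and let
$\widetilde P^y_{k,l}=\widetilde P^y_{k-1}\cdots\widetilde P^y_l$. Put
$\widetilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$, with
$\Delta_{-1}=0$.

\begin{stm}{Lemma 5}
Let $j<J$ and $\lambda=2^j$. Let $\varphi$ be the kernel of $\Delta_j$ or of
$\widetilde\Delta_j$, and let $K^y=\widetilde P^y_{k,l}\varphi$. Then
\[
\cN_\lambda(K)\le Ce^{-c\lambda^2(t_k-t_l)},\qquad
\cN_\lambda(\tau_{\e w}K-K+\e w\cdot\nabla K)\le
Ch\lambda^2\br w^S\cN_\lambda(K).
\]
\end{stm}

\begin{pf}{Lemma 5}
Dilate space by $\lambda$. Then $\cN_\lambda$ becomes $\cN=\cN_1$, and $\e$
becomes $\delta=\e\lambda\le1$. All spectra now lie in $\{|\xi|\le4\}$. Let
$\widehat\omega=\Omega(\cdot/4)$ and
\[
\omega_w=\delta^{-2}(\tau_{\delta w}\omega-\omega+\delta w\cdot\nabla\omega).
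\]
We have $\cN(\omega_w)\le C\br w^S$. For $\delta|w|\le1$ this is Taylor's
formula. For $\delta|w|>1$ each of the three terms is at most
$C\delta^{-2}(\delta|w|)^S$. Since $K=\omega*K$, the second claim follows.

By (A1), the step at time $t_i$ acts on our kernels as $I+\delta^2b_i^y*$,
where $b_i^y=\int q(t_i,y,w)\omega_w\,dw$ and $\cN(b_i)\le C$. If $j\le1$,
the bound $\cN(K)\le C(1+C\delta^2)^n\le C$ is enough. If $j\ge2$, the
spectrum of $\varphi$ lies in $\{1/4\le|\xi|\le4\}$. On this annulus Lemma 3
gives $|1+\delta^2\widehat b_i^{\,y}|\le1-4\eta\delta^2$ for a fixed
$\eta\in(0,1/8]$.

Split $b_i=b_i'+b_i''$ according to $|w|\le R$ or $|w|>R$. By (A3) we can fix
$R$ so that $\cN(b_i'')\le\eta$. On the annulus,
$|1+\delta^2\widehat{b_i'}|\le1-3\eta\delta^2$, and each derivative of
$\widehat{b_i'}$ is bounded uniformly in $i,y,\delta$. So for any set $A$ of
$M$ indices
\[
\Big|D^\nu\Big(\widehat\varphi\prod_{i\in A}(1+\delta^2\widehat{b_i'})\Big)\Big|
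\le C_\nu(1+M\delta^2)^{|\nu|}(1-3\eta\delta^2)^M
\le C_\nu'(1-2\eta\delta^2)^M .
\]
By Fourier inversion,
$\cN\big(\prod_{i\in A}(I+\delta^2b_i'*)\varphi\big)\le C(1-2\eta\delta^2)^M$.
Expanding the full product in the terms $\delta^2b_i''$, we obtain
\[
\cN(K)\le C\sum_M\binom{k-l}{M}(1-2\eta\delta^2)^M(\eta\delta^2)^{k-l-M}
=C(1-\eta\delta^2)^{k-l}.
\]
This is the first claim.
\end{pf}

\begin{stm}{Lemma 6}
Let $-2-\alpha<\beta\le\beta'$ and $-\alpha<\beta'\le\alpha$. For large $n$
and $l\le k$,
\begin{equation}\label{sm}
|P_{k,l}u|_{\beta',p}\le C(t_k-t_l+h)^{-(\beta'-\beta)/2}|u|_{\beta,p}.
\end{equation}
If $t_k-t_l\ge\tau>0$ and $n\ge n_0(\tau)$, then also
\begin{equation}\label{sm2}
|P_{k,l}u|_{\alpha,p}\le C_\tau|u|_{\beta,1}.
\end{equation}
\end{stm}

\begin{pf}{Lemma 6}
It suffices to prove (\ref{sm}) when $\vartheta=(\beta'-\beta)/2<1$. The
general case follows by dividing the steps into a fixed number of almost
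equal groups. To simplify notation let the initial time be $0$. Suppose that
$|u|_{\beta,p}=1$ and put
\[
u_k=P_{k,0}u,\qquad a_k=\max_{j<J}2^{j\beta'}\|\Delta_ju_k\|_p,\qquad
b_k=2^{J\beta'}\|\bD u_k\|_p .
\]
For $\Lambda\ge0$ let $\omega_k=(t_k+h)^{-\vartheta}e^{\Lambda t_k}$,
$A=\max_ka_k/\omega_k$ and $B=\max_kb_k/\omega_k$.

\textit{High frequencies.} Write $u_k=\bD u_k+\Pi_{J-1}u_k$. Apply Lemma 4 to
the first term and Lemma 2(b) to the second. For a fixed $N$ this gives
$b_{k+N}\le\frac12b_k+Ca_k$. For $k<N$, Lemma 2(b) gives
$b_k\le C|u|_{\beta',p}\le Ch^{-\vartheta}$. We iterate and use
$\omega_l\le(1+k-l)^\vartheta\omega_k$ for $l\le k$. The result is
\begin{equation}\label{BA}
B\le C(1+A),
\end{equation}
with $C$ independent of $\Lambda$.

\textit{Low frequencies.} Let $j<J$, $0<\gamma<\gamma_0$ and
$-\alpha<\beta_1\le\alpha-\gamma$. For every $y$,
\[
\Delta_ju_k=\widetilde P^y_{k,0}\Delta_ju
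+\sum_{l<k}\widetilde P^y_{k,l+1}\Delta_j(P_l-\widetilde P^y_l)u_l .
\]
We evaluate this identity at the same point $y$ and insert (\ref{ser}). By
(\ref{gb}), the terms with $\nu\ne0$ add up to a function of norm at most
$Ch2^{j(1-\beta_1)}|u_l|_{\beta_1,p}$. This function and $\Delta_ju$ are
unchanged by $\widetilde\Delta_j$, so Lemma 5 applies to them. Let $K^y$ be
the kernel of $\widetilde P^y_{k,l+1}\Delta_j$. The term $\nu=0$ and the
frozen step together give
\[
\iint K^y(y-z-\e w)\big(q(t_l,z,w)-q(t_l,y,w)\big)u_l(z)\,dz\,dw .
\]
Both densities have mass $1$ and mean $0$. So we may replace $\tau_{\e w}K^y$
here by $\tau_{\e w}K^y-K^y+\e w\cdot\nabla K^y$. We apply Lemmas 1(b) and 5
for each $w$ and integrate, using (A3). This yields
\begin{equation}\label{low}
\|\Delta_ju_k\|_p\le Ce^{-c4^jt_k}2^{-j\beta}
+C2^{-j(\beta_1+\gamma)}\sum_{l<k}h4^je^{-c4^j(t_k-t_l)}|u_l|_{\beta_1,p}.
\end{equation}
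Since $4^jh\le1$, the first term is at most
$C2^{-j\beta'}(t_k+h)^{-\vartheta}$.

\textit{Proof of (\ref{sm}) for $\beta'<\alpha$.} Take $\beta_1=\beta'$ and
$\gamma$ small. By (\ref{low}),
\[
a_k\le C\omega_k+C(A+B)\sum_{l<k}h(t_k-t_l)^{-1+\gamma/2}\omega_l
\le C\omega_k\big(1+\Lambda^{-\gamma/4}(A+B)\big).
\]
In the last step we used $s^{\gamma/4}e^{-\Lambda s}\le\Lambda^{-\gamma/4}$
and $\vartheta<1$. For a large fixed $\Lambda$, this and (\ref{BA}) give
$A+B\le C$.

\textit{Proof of (\ref{sm}) for $\beta'=\alpha$.} Take
$\beta_1=\alpha-\gamma$ and $\Lambda=0$. By the previous case
$|u_l|_{\beta_1,p}\le C\omega_l$. Splitting the sum in (\ref{low}) at
$l=k/2$, we see that it is at most $C\omega_k$. So $A\le C$, and (\ref{BA})
applies.

\textit{Proof of (\ref{sm2}).} Let $0\le d/p_1-d/p_2\le\alpha/2$. We use
Bernstein's inequality for the blocks $j<J$ and the two step bound of Lemma
2(a) for $\bD u$. This gives
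$|P_{k+2,k}u|_{0,p_2}\le C\|P_{k+2,k}u\|_{p_2}\le C|u|_{\alpha,p_1}$.
Alternating (\ref{sm}) with this bound a fixed number of times, we pass from
the exponent $1$ to the exponent $p$.
\end{pf}

\section{Bounds for the diffusion and the correction terms.}

Let $U_{t,s}$ map the law of the diffusion at time $s$ to its law at time
$t$. We use the following classical facts, see Stroock and Varadhan (1979,
Chapters 7 and 11), with time added as a coordinate. For bounded continuous
$m$ and $\sigma$ satisfying (A2), the martingale problem is well posed and
its solution is Feller. Chains with these local means and covariances
converge to it in law if the Lindeberg condition holds. That condition
follows from (A3).

\begin{stm}{Lemma 7}
(a) The limit $U_{t,s}u=\lim_iU_{t,s}\Pi_iu$ extends $U_{t,s}$ to all $u$
with $\|u\|_{\beta_0,1}<\infty$ for some $\beta_0>-2-\alpha$. For
$\beta,\beta'$ as in Lemma 6,
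\[
\|U_{t,s}u\|_{\beta',p}\le C(t-s)^{-(\beta'-\beta)/2}\|u\|_{\beta,p},\qquad
\|U_{t,s}u\|_{\alpha,p}\le C_\tau\|u\|_{\beta,1}\quad(t-s\ge\tau).
\]

(b) Let $f(s)$ be continuous as a distribution and bounded in such a norm
$\|\cdot\|_{\beta_0,1}$. Then $v(t)=\int_0^tU_{t,s}f(s)\,ds$ satisfies
$v(t)=\int_0^t(L^*v+f)\,ds$. For $|\beta|<\alpha$, $0\le\vartheta<1$ and
$0\le\tau<t$,
\[
\Big\|\int_\tau^tU_{t,s}f(s)\,ds\Big\|_{\beta,p}\le
Ct^{-\vartheta}\sup_{\tau<s\le t}s^\vartheta\|f(s)\|_{\beta-2,p}.
\]
\end{stm}

\begin{pf}{Lemma 7}
(a) First let $\|u\|_1<\infty$ and let $u$ have bounded spectrum. Then
$|u|_{\beta,p}=\|u\|_{\beta,p}$ for large $n$. Let $n\to\infty$, $t_l\to s$
and $t_k\to t$. By weak convergence, $\Delta_jP_{k,l}u\to\Delta_jU_{t,s}u$
pointwise. Lemma 6 and Fatou's lemma give the bounds. For general $u$ we have
$\Pi_iu\to u$ in $\|\cdot\|_{\beta_0-\delta,1}$ for $\delta>0$, and
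$\|\Pi_iu\|_{\beta,p}\le C\|u\|_{\beta,p}$. So the limit exists and inherits
the bounds.

(b) For integrable $u$ the martingale problem gives
$U_{t,s}u=u+\int_s^tL^*U_{t',s}u\,dt'$. Choose $\beta'\in(-\alpha,\alpha)$
with $\beta'<\beta_0+2$. By (a), $\|U_{t',s}u\|_{\beta',1}$ has an integrable
singularity at $t'=s$. By Lemma 1(a), $L^*$ is bounded from the index
$\beta'$ to $\beta'-2$. So the identity extends to $u=f(s)$, and Fubini's
theorem gives the equation for $v$.

Next apply (a) with the target indices $\beta\pm\delta$ for a small
$\delta>0$. We get
\[
2^{j\beta}\|\Delta_jU_{t,s}f(s)\|_p\le Ck_j(t-s)\|f(s)\|_{\beta-2,p},\qquad
k_j(s)=s^{-1}\min_\pm(4^js)^{\pm\delta/2}.
\]
Use $k_j(t-s)\le2/t$ for $s\le t/2$, and $\int_0^\infty k_j\le C$ for
$s>t/2$.
\end{pf}

Thus the precise meaning of (\ref{rec}) is $v_0(t)=U_{t,0}\delta_0$ and
$v_j(t)=\int_0^tU_{t,s}f_j(s)\,ds$. To control $f_j$ we need regularity in
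time. Fix $p$ and an interval $I\subset[0,1]$. For $\kappa\ge0$ let
$[v]_{\beta,\kappa}$ be the least $K$ such that, for $s,t\in I$ and all
integers $l$ with $0\le2l<\kappa$,
\[
\|v(t)\|_{\beta,p}\le K,\qquad
\|\partial_t^lv(t)-\partial_t^lv(s)\|_{\beta-2l-\zeta,p}\le K|t-s|^{\zeta/2},
\quad\zeta=\min(2,\kappa-2l).
\]
Then $\|\partial_t^lv\|_{\beta-2l,p}\le K$ for $2l<\kappa$. By interpolation
the second inequality holds, with $2K$, for all smaller $\zeta\ge0$. For
$\kappa\le\alpha$ define $[a]_{(\alpha),\kappa}$ in the same way from the
norms $\|\cdot\|_{(s)}$. It is bounded for $a\in\mathcal C^\alpha$. With
$\rho$ and $r$ as in Theorem 1, we use (B1) only through
\begin{equation}\label{B1}
[m]_{(\alpha),\rho}\le C,\qquad
[\mu_\nu]_{(\alpha),\,\rho+2-|\nu|}\le C\quad(2\le|\nu|\le r+2).
\end{equation}
We have the product rule
\begin{equation}\label{prod}
[av]_{\beta,\kappa}\le C[a]_{(\alpha),\kappa}[v]_{\beta,\kappa}
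\qquad(\kappa\le\alpha,\ \ \kappa-\alpha<\beta\le\alpha).
\end{equation}
Indeed, by Leibniz' formula an increment of $\partial_t^l(av)$ is a sum of
products of two factors with indices $\alpha-\kappa_1$ and $\beta-\kappa_2$,
where $\kappa_1+\kappa_2=2l+\zeta\le\kappa$. The sum of these indices is
positive, and their minimum is at least $\beta-2l-\zeta$. So Lemma 1(a)
applies. The same bound with slightly smaller indices justifies the
differentiation.

\begin{stm}{Lemma 8}
Let $\rho$ and $r$ be as in Theorem 1. Then $v_0,\dots,v_r$ are well defined,
and $[v_j]_{\beta-j,\,2+\rho-j}\le K$ in each of the following cases, where
$0<\tau<1$:

(i) $\rho<\alpha$, $\beta=0$, $p=1$, $I=[0,1]$, $K=C$;

(ii) $\beta=\gamma_0$, $p=1$, $I=[\tau,1]$, $K=C\tau^{-1/2}$;

(iii) $\beta=\alpha$, $p\in\{1,\infty\}$, $I=[\tau,1]$, $K=C_\tau$.
\end{stm}

\begin{pf}{Lemma 8}
In each case $\rho-\alpha<\beta\le\alpha$. We treat the cases in the stated
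order, each by induction on $j$. Case (i), applied to some $\rho'\in(r,\rho)$,
shows that the $v_j$ exist and that $\|f_j\|_{-j-2,1}\le C$ on $[0,1]$. Put
$f_0=0$.

First, $[f_j]_{\beta-j-2,\,\rho-j}\le CK$. For the terms
$\partial_t^{l+1}v_{j-2l}$ in (\ref{rec}) this is the induction hypothesis.
The operator $M_{i+2}$ has order at most $i+2$ and involves moments of order
at most $i+2\le j+2$. So the terms $M_{i+2}^*v_{j-i}$ are covered by
(\ref{B1}) and (\ref{prod}) with $\kappa=\rho-j$.

Second, $\|v_j(t)\|_{\beta-j,p}\le CK$ on $I$. For $j=0$ this follows from
Lemma 7(a) and $\|\delta_0\|_{0,1}\le C$. For $j\ge1$ we have
$|\beta-j|<\alpha$. We use Lemma 7(b) with $\vartheta=0$ in case (i) and with
$\vartheta=1/2$ in case (ii). In case (iii) we split the integral at
$\tau/2$. Its first part is bounded by the second inequality of Lemma 7(a).
Its second part is bounded by Lemma 7(b) and the induction hypothesis on
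$[\tau/2,1]$.

Finally, suppose that $[v_j]_{\beta-j,\kappa}\le CK$ for some
$\kappa\in[0,\rho-j]$. By (\ref{prod}),
$[L^*v_j+f_j]_{\beta-j-2,\kappa}\le CK$. The equation for $v_j$ then gives
$[v_j]_{\beta-j,\kappa+2}\le CK$. Starting from $\kappa=0$ we reach
$2+\rho-j$ in finitely many steps.
\end{pf}

By (iii), $v_j(t)$ is bounded and continuous for $t>0$, since $\alpha-j>0$.

\section{Proof of the main result.}

For $\kappa\ge0$ let $e_\kappa(s)=s^\kappa$ if $s\le1$ and $e_\kappa(s)=s^S$
if $s>1$. Put $E_\kappa=\int e_\kappa(\e\br w)\psi(w)\,dw$. Then
\begin{equation}\label{E}
\e^\kappa\le E_\kappa,\qquad \e^sE_\kappa\le E_{\kappa+s}\quad(s\ge0),\qquad
E_{2+\rho}=h\ell_n(\rho).
\end{equation}
We first expand a single step.

\begin{stm}{Lemma 9}
Let $2\le\kappa\le2+\rho$ and $\kappa-2-\alpha<\beta\le\alpha$. Then
\[
\Big|P_k\Pi_Ju-\Pi_J\sum_{0\le i<\kappa}\e^iM_i^*(t_k)u\Big|_{\beta-\kappa,p}
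\le CE_\kappa\|u\|_{\beta,p}.
\]
For $u=\delta_0$, $\beta=0$ and $p=1$ one may replace $P_k\Pi_Ju$ by $P_ku$.
\end{stm}

\begin{pf}{Lemma 9}
Let $\|u\|_{\beta,p}=1$. By Lemmas 2(b) and 1(a), the block $\bD$ of each
term has norm at most $C\e^\beta$. This is enough, as $\e^\kappa\le E_\kappa$.

Let $j<J$ and $\lambda=2^j$. If $g$ has spectrum in $\{|\xi|\le2\lambda\}$
and $0\le\kappa'\le\kappa$, then
\begin{equation}\label{tay}
\Big\|\tau_{\e w}g-\sum_{|\nu|<\kappa'}\frac{(-\e w)^\nu}{\nu!}D^\nu g\Big\|_p
\le C\lambda^{\kappa'}e_{\kappa'}(\e\br w)\|g\|_p .
\end{equation}
For $\lambda\e\br w\le1$ this follows from Taylor's formula and Bernstein's
inequality. Otherwise we bound each term separately. When $\e\br w>1$ we also
use $|\nu|\le r+2\le S$.

Write (\ref{ser}) for $\Pi_Ju$, with summation index $\nu'$. Apply
(\ref{tay}) to $g_{\nu',w}$ with $\kappa'=\max(\kappa-2|\nu'|,0)$. The Taylor
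polynomials add up to $\sum_{i<\kappa}\e^i\Delta_jM_i^*\Pi_Ju$. Since
$h\lambda\le(\e\lambda)^2\le1$, we have
\[
(h\lambda)^{|\nu'|}\lambda^{\kappa'}E_{\kappa'}\le
(\e\lambda)^{\kappa-\kappa'}\lambda^{\kappa'}E_{\kappa'}\le
\lambda^\kappa E_\kappa .
\]
By (\ref{gb}) the remainders therefore add up to at most
$C\lambda^{\kappa-\beta}E_\kappa$.

It remains to replace $\Pi_Ju$ by $u$ in the main terms. For $i=0$ nothing
changes, because $\Delta_j\Pi_J=\Delta_j$, and $M_1=0$. Put
$\beta_1=\beta+2-\kappa>-\alpha$. Then
$\|u-\Pi_Ju\|_{\beta_1,p}\le C\e^{\kappa-2}$. For $i\ge2$, Lemma 1(a) gives
\[
\|\e^i\Delta_jM_i^*(u-\Pi_Ju)\|_p\le
C(\e\lambda)^i\lambda^{-\beta_1}\e^{\kappa-2}\le
C\e^\kappa\lambda^{\kappa-\beta}.
\]
For the last assertion, note that (\ref{ser}) and (\ref{gb}) apply directly
to $\delta_0$, with $|u|_{0,1}$ replaced by a constant, and that
$\|P_k\delta_0\|_1\le C$.
\end{pf}

We can now prove Theorem 1. Let $p\in\{1,\infty\}$ and $\ell=\ell_n(\rho)$.
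Put
\[
V(t)=\Pi_J\sum_{j=0}^r\e^jv_j(t),\qquad G_0=P_0\delta_0-V(t_1),\qquad
G_k=P_kV(t_k)-V(t_{k+1})\quad(k\ge1).
\]
Telescoping gives $R_r=T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&=P_{n,1}G_0,& T_2&=\sum_{1\le k\le n/2}P_{n,k+1}G_k,\\
T_3&=\sum_{n/2<k<n}P_{n,k+1}G_k,& T_4&=(\Pi_J-I)\sum_{j=0}^r\e^jv_j(1).
\end{align*}

\textit{The local errors.} Take $\beta,p,K$ from one of the cases of Lemma 8,
with $[t_k,t_{k+1}]\subset I$. Let $\kappa=2+\rho-j$. We expand
$P_k\Pi_Jv_j(t_k)$ by Lemma 9, with $\beta-j$ in place of $\beta$. Taylor's
formula in time gives
\[
\Big\|v_j(t_{k+1})-\sum_{0\le2l<\kappa}\frac{\e^{2l}}{l!}\partial_t^lv_j(t_k)
\Big\|_{\beta-2-\rho,p}\le CK\e^\kappa .
\]
Multiply both expansions by $\e^j$ and sum over $j\le r$. The main terms are
those of order at most $\e^{r+2}$. The terms with $i=0$ and $l=0$ agree. All
others cancel by (\ref{formal}), in which they involve only $v_0,\dots,v_r$.
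With (\ref{E}) we obtain
\begin{equation}\label{loc}
|G_k|_{\beta-2-\rho,p}\le CK\sum_{j=0}^r\e^jE_{2+\rho-j}\le CKh\ell .
\end{equation}
In case (i) this also holds for $k=0$, by the last assertion of Lemma 9,
because $v_0(0)=\delta_0$ and $v_j(0)=0$ for $j\ge1$.

\textit{The term $T_1$.} Apply (\ref{loc}) in case (i), with some
$\rho'\in(r,\rho)$ in place of $\rho$. By (\ref{E}),
$|G_0|_{-2-\rho',1}\le CE_{2+\rho'}\le C\e^{-1}E_{2+\rho}\le C\ell$. Then
(\ref{sm2}) gives $\|T_1\|_p\le C\ell$.

\textit{The term $T_2$.} We use case (ii) with $\tau=t_k$. Since
$\gamma_0-2-\rho>-2-\alpha$, (\ref{sm2}) applies and gives
$\|T_2\|_p\le C\ell\sum_kht_k^{-1/2}\le C\ell$.

\textit{The term $T_3$.} Let $\eta=\min(1,\alpha-\rho)$ and
$\delta=\gamma_0/2$. Case (iii) gives $|G_k|_{\eta-2,p}\le Ch\ell$. For every
$g$ and $s>0$, splitting the blocks at $2^j=s^{-1/2}$ shows that
\[
\|g\|_p\le Cs^{\delta/2}|g|_{\delta,p}+Cs^{-\delta/2}|g|_{-\delta,p}.
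\]
Take $g=P_{n,k+1}G_k$ and $s=1-t_k$, and use (\ref{sm}). We get
\[
\|T_3\|_p\le C\ell\sum_{k<n}h(1-t_k)^{-1+\eta/2}.
\]
This is at most $C\ell$ if $\rho<\alpha$, and at most $C\ell\log n$ if
$\rho=\alpha$.

\textit{The term $T_4$.} By Lemma 8(iii),
$\|(I-\Pi_J)v_j(1)\|_p\le C\e^{\alpha-j}$. So
$\|T_4\|_p\le C\e^\alpha\le C\ell$.

Finally, $Q$ maps $L^1$ into continuous functions, by (\ref{ah}) and the
continuity of shifts in $L^1$. So $R_r$ is continuous in $y$, and its
essential supremum is a supremum. Theorem 1 is proved. \hfill$\square$

\medskip
\textit{Proof of the claim in Remark 2.} Take $\alpha=2+\eta/4$ and
$\rho=2+\eta/5$. We need only check (\ref{B1}). In KM, $m$ and $\sigma$ have
six bounded space derivatives and two bounded time derivatives, all Lipschitz
in $x$. So they belong to $\mathcal C^\alpha$. The moments of order
$|\nu|=3,4$ are Lipschitz in $t$ and bounded in $C^{2+\eta}$ as functions of
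$x$. Let $\kappa=\rho+2-|\nu|\le3/2$. By interpolation their increments are
$O(|t-s|^{\kappa/2})$ in the norm of index $(2+\eta)(1-\kappa/2)$. This index
is at least $\alpha-\kappa$. \hfill$\square$

\section{Proof of the lower bounds.}

Let $\phi_t$ be the $N(0,t)$ density and $\phi=\phi_1$. If the moments are
constant, (\ref{rec}) shows that each $v_j(1)$ is a polynomial times a
Gaussian density. These are the classical Edgeworth terms, and the first two
agree with those of KM.

\medskip
\textit{Proof of Theorem 2(a).} Let $r_i=i^{-2}2^{-iS}$ and
\[
q(w)=\tfrac12\phi(w)+c_0\sum_{i\ge1}\mathbf 1\{\,||w|-2^i|\le r_i\},
\]
with $c_0$ chosen to give mass $1$. Then (A3) holds with $\psi=q$. For fixed
$n\ge2$ we have $q^{*n}(2^i)\ge c_nr_i$. So $\br y^{S+\delta}p_h$ is
unbounded, which is the second claim.

Now let $n=\lfloor4^i/i^2\rfloor$. Let $A_k$ be the event that
$|\xi_{k,h}-2^i|\le r_i$ and that the sum of the other innovations has
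modulus at most $C\sqrt n$. By Chebyshev's inequality $A_k$ has probability
at least $cr_i$. For $k\neq l$, $A_k\cap A_l$ has probability at most
$Cr_i^2$, and $nr_i\to0$. So $\bigcup A_k$ has probability at least $cnr_i$.
Hence at some point $y\ge i-C$
\[
p_h(0,1,0,y)\ge cnr_i\ge cn^{-(S-2)/2}(\log n)^{-2-S}.
\]
At this point the terms of the expansion are $O(e^{-c(\log n)^2})$. This
gives the first claim.

\medskip
\textit{Proof of Theorem 2(b).} Let $q_0$ be an even probability density in
the Schwartz class with spectrum in $[-1,1]$. Put $g(w)=q_0(w)\cos4w$ and
\[
q(x,w)=q_0(w)+a(x)g(w).
\]
Here $a$ has compact support, $|a|\le1/2$, $a$ is smooth away from $0$, and
$a(x)=x_+^\alpha$ near $0$. The spectrum of $g$ lies in $\{3\le|\xi|\le5\}$,
so all moments of $g$ vanish. Our conditions hold with $\psi=Cq_0$.

Let $u_k$ be the density of $X_{k,h}$, and let $W$ be the multiplier
$1-\Omega(\e\xi)$. It is bounded on $L^\infty$ uniformly in $n$, and
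$Wv_j(1)=O(\e^N)$ for every $N$. In the last step of the chain, $W$ removes
the contribution of $q_0$ and leaves that of $g$ unchanged. Thus
\begin{equation}\label{W}
Wu_n(\e z)=\int g(w)\,(au_{n-1})(\e(z-w))\,dw .
\end{equation}
By Theorem 1, $u_{n-1}$ converges uniformly to $\phi_\sigma$. By dominated
convergence,
\[
\e^{-\alpha}Wu_n(\e z)\longrightarrow
\phi_\sigma(0)\int g(w)(z-w)_+^\alpha\,dw .
\]
The Fourier transform of $x_+^\alpha$ has no zeros away from the origin. So
the limit is nonzero for some $z$. Therefore
$\sup|R_r|\ge c\sup|WR_r|\ge c\e^\alpha$ for large $n$.

\medskip
\textit{Proof of Theorem 2(c).} Let $\omega$ and $B$ be smooth functions with
values in $[0,1]$, not identically zero. Let $\omega$ have period $1$ and
vanish near the integers, and let $B$ have support in $(-1,1)$. We take
Gaussian innovations with variance $\sigma=1+b$, where
\[
b(t,x)=\e^\alpha\,\omega(t/h)\,B\big(x/\sqrt{1-t}\big)
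\quad\text{for }1/2\le t\le1-h
\]
and $b=0$ otherwise. Since $|\partial_t^lD^\nu b|\le C\e^{\alpha-2l-\nu}$,
our conditions hold uniformly in $n$ with $\psi(w)=Ce^{-w^2/8}$. The function
$b$ vanishes at the grid times, so $X_{k,h}$ has density $\phi_{t_k}$.

For fixed $n$ the model is smooth. By Lemma 8 all $v_j$ then exist and are
smooth for $t>0$. For $t\le1/2$ we have $v_0=\phi_t$ and $v_j=0$, $j\ge1$.
Let $A=\frac12D^2$ and $v=\sum z^jv_j$. Identity (\ref{formal}) becomes
\[
(e^{z^2\partial_t}-e^{z^2A})v
=\sum_{l\ge1}\frac{z^{2l}}{l!}A^l\big((\sigma^l-1)v\big).
\]
The operator on the left is $z^2\Phi(z^2\partial_t,z^2A)(\partial_t-A)$,
where $\Phi(a,a')=(e^a-e^{a'})/(a-a')$. This is an invertible power series
with $\Phi(a,a)=e^a$. We apply its inverse, multiply by $\phi_{1-t}(y)$ and
integrate over $y$ and $t\in[1/2,1]$. The function $\sigma^l-1$ has compact
support inside this region. So integration by parts replaces $\partial_t$ by
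$A$, and we find
\[
v(1,0)-\phi(0)=\sum_{l\ge1}\frac{z^{2l-2}}{l!}\int_{1/2}^{1-h}\!\!\int
(\sigma^l-1)\,v\;A^le^{-z^2A}\phi_{1-t}\,dy\,dt .
\]
Keep the powers of $z$ up to $r=\lceil\alpha\rceil-1$ and put $z=\e$. The
left side becomes $-R_r$ at $y=0$. The right side becomes a fixed linear
combination of the terms
\[
\e^jh^{i-1}\int_{1/2}^{1-h}\!\!\int(\sigma^l-1)\,v_j\,A^i\phi_{1-t}\,dy\,dt,
\qquad 1\le l\le i,\quad j+2i-2\le r .
\]
By Lemma 8(iii) these $v_j$ are bounded on $[1/2,1]\times\R$, uniformly in
$n$. So such a term is at most
$C\e^{\alpha+j}h^{i-1}\int_{1/2}^{1-h}(1-t)^{-i}dt$ in modulus. This is
$O(\e^\alpha)$ unless $i=1$ and $j=0$.

The remaining term is $\frac12\iint bv_0\phi_{1-t}''$, and $\phi_{1-t}''<0$
on the support of $b$. By Theorem 1, $v_0(t_k)-\phi_{t_k}\to0$ uniformly for
$t_k\ge1/2$. By Lemma 8(iii), $v_0$ is equicontinuous in $t$. So $v_0\ge c$
on the support of $b$. The modulus of the remaining term is therefore at
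least
\[
c\e^\alpha\int_{1/2}^{1-h}\frac{\omega(t/h)}{1-t}\,dt\ge c\e^\alpha\log n .
\]

\medskip
\textit{Proof of Theorem 2(d).} We use the model of part (b), except that
near $0$ we take $a(x)=x^2/\log(1/x)$ for $x>0$ and $a(x)=0$ for $x\le0$.
This function is twice continuously differentiable. The functions
$\e^{-2}\log(1/\e)\,a(\e z)$ converge to $z_+^2$ and are bounded by
$C\br z^3$. So (\ref{W}) gives $\sup|R_2|\ge c\e^2/\log(1/\e)$.

It remains to verify the hypotheses of KM. Those on the drift, the moments
and $T$ are clear. Four derivatives of $q$ in $w$ and two in $x$ are bounded
by $\psi=C_N\br w^{-N}$, for any $N$. The last hypothesis requires the
$j$-fold convolution $q^{(j)}$ of $q(x,\cdot)$ to satisfy
\[
|D_x^\nu q^{(j)}(x,w)|\le Cj^{-1/2}\psi(w/\sqrt j),\qquad \nu\le3,\quad j\ge j_0,
\]
for some $j_0$. Since $q_0*g=0$, we have $q^{(j)}=q_0^{*j}+a^jg^{*j}$. For
$j\ge2$ the functions $a^j$ have three derivatives, bounded uniformly in $j$.
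Moreover $|g^{*j}|\le q_0^{*j}\le C_Nj^{-1/2}\br{w/\sqrt j}^{-N}$, because
each derivative of $\widehat q_0(\xi/\sqrt j)^j$ is bounded in $L^1$,
uniformly in $j$. So the hypothesis holds with $j_0=2$. Theorem 2 is proved.
\hfill$\square$

\section*{References.}

\begin{description}
\item[Bahouri, H., Chemin, J.-Y. and Danchin, R.] (2011). \textsl{Fourier
analysis and nonlinear partial differential equations.} Springer, Heidelberg.
\item[Bally, V. and Rey, C.] (2016). Approximation of Markov semigroups in
total variation distance. \textsl{Electron. J. Probab.} \textbf{21}.
\item[Bally, V. and Talay, D.] (1996). The law of the Euler scheme for
stochastic differential equations: II. Convergence rate of the density.
\textsl{Monte Carlo Methods Appl.} \textbf{2}, 93--128.
\item[Bhattacharya, R. and Rao, R.] (1976). \textsl{Normal approximation and
asymptotic expansions.} Wiley, New York.
\item[Bitter, I. and Konakov, V.] (2025). Asymptotic version of the
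parametrix method for Markov chains converging to diffusions.
arXiv:2505.24548.
\item[Bobkov, S. G., Chistyakov, G. P. and G\"otze, F.] (2011). Non-uniform
bounds in local limit theorems in case of fractional moments. I, II.
\textsl{Math. Methods Statist.} \textbf{20}, 171--191 and 269--287.
arXiv:1104.3759.
\item[Gobet, E. and Labart, C.] (2008). Sharp estimates for the convergence
of the density of the Euler scheme in small time. \textsl{Electron. Commun.
Probab.} \textbf{13}, 352--363.
\item[Guyon, J.] (2006). Euler scheme and tempered distributions.
\textsl{Stochastic Process. Appl.} \textbf{116}, 877--904.
\item[Hao, Z., Wu, M. and Zhang, X.] (2020). Schauder estimates for nonlocal
kinetic equations and applications. \textsl{J. Math. Pures Appl.}
\textbf{140}, 139--184.
\item[Konakov, V., Kucher, D. and Mammen, E.] (2026). Strong invariance
principles for diffusions, Markov chains and their perturbations.
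arXiv:2606.11142.
\item[Konakov, V. and Mammen, E.] (2000). Local limit theorems for transition
densities of Markov chains converging to diffusions. \textsl{Probab. Theory
Rel. Fields} \textbf{117}, 551--587.
\item[Konakov, V. and Mammen, E.] (2002). Edgeworth type expansions for Euler
schemes for stochastic differential equations. \textsl{Monte Carlo Methods
Appl.} \textbf{8}, 271--286.
\item[Konakov, V. and Mammen, E.] (2005). Edgeworth-type expansions for
transition densities of Markov chains converging to diffusions.
\textsl{Bernoulli} \textbf{11}, 591--641.
\item[Konakov, V. and Mammen, E.] (2006). Accuracy of diffusion
approximations for high frequency Markov data. arXiv:math/0602430.
\item[Konakov, V. and Mammen, E.] (2009). Small time Edgeworth-type
expansions for weakly convergent nonhomogeneous Markov chains.
\textsl{Probab. Theory Rel. Fields} \textbf{143}, 137--176. Cited from the
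long version, arXiv:0705.3139.
\item[Konakov, V. and Menozzi, S.] (2017). Weak error for the Euler scheme
approximation of diffusions with non-smooth coefficients. \textsl{Electron.
J. Probab.} \textbf{22}. arXiv:1604.00771.
\item[Stroock, D. W. and Varadhan, S. R. S.] (1979). \textsl{Multidimensional
diffusion processes.} Springer, Berlin.
\item[Talay, D. and Tubaro, L.] (1990). Expansion of the global error for
numerical schemes solving stochastic differential equations.
\textsl{Stochastic Anal. Appl.} \textbf{8}, 483--509.
\item[Widlund, O. B.] (1966). Stability of parabolic difference schemes in
the maximum norm. \textsl{Numer. Math.} \textbf{8}, 186--202.
\end{description}

\end{document}
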